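# A one-page proof of the Aliev–Ismailov theorem on smooth sums of ridge functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliev and Ismailov proved that a $C^s$ function which is a sum of $k$ arbitrary ridge functions is a sum of $k$ ridge functions of class $C^s$, in the same directions, plus a polynomial of degree at most $k-1$. We give a short proof that uses only calculus. It treats all $0\le s\le\infty$ at once and lowers the degree bound to $k-2$.

## 1. The theorem and previous work

Fix nonzero, pairwise linearly independent vectors $a_1,\dots,a_k\in\mathbb R^n$. A *ridge sum* is a function

$$f(x)=\sum_{i=1}^k f_i(a_i\cdot x),\qquad x\in\mathbb R^n. \tag{1}$$

The *profiles* $f_i:\mathbb R\to\mathbb R$ are arbitrary and need not be measurable. Buhmann and Pinkus [5], [13, p. 14] asked whether a ridge sum of class $C^s$ can always be written with profiles of class $C^s$. Up to a polynomial, it can.

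**Theorem.** *Let $s\in\{0,1,2,\dots,\infty\}$, and let $f\in C^s(\mathbb R^n)$ have the form (1). Then there are $g_1,\dots,g_k\in C^s(\mathbb R)$ and a polynomial $P$ of degree at most $k-2$ (with $P=0$ if $k=1$) such that*

$$f(x)=\sum_{i=1}^k g_i(a_i\cdot x)+P(x).$$

### Previous results

With the degree bound $k-1$, this is the main theorem of Aliev and Ismailov [4, Theorems 4.1 and 4.2, Remark 3]. Let $p$ be the dimension of the span of the $a_i$. They had earlier settled the case $s\ge k-p+1$ in [3], and they used that result to refine the degree bound to $k-p+1$ [4, Remark 2]. Aliev [1] recently showed that the polynomial cannot be omitted in general.

Two proofs of the general theorem are recorded in [1].

* The original proof [4] establishes a higher-order difference property for continuous functions, starting from de Bruijn's theorem [6] and a theorem of Gajda on periodic functions [9]. It then applies the structure theorem for polynomial functions in terms of multiadditive maps. Finally, it passes from $C^0$ to $C^s$ by Pinkus's regularity theorem [12].
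* The later proof of Aliev and Isgandarli [2] uses generalized directional derivatives and Sobolev regularity in the framework of distributions. It also gives degree $k-1$. (For this description I rely on [1].)

### What is new

The proof below uses none of these tools. It needs only differentiation under the integral sign, the fundamental theorem of calculus and Taylor's formula, and it involves no induction on $k$ or $s$.

The simplification has one source. The proof in [4] uses the fact that high-order differences of $f_i$ are continuous for each *fixed* choice of steps. In fact these differences are of class $C^s$ *jointly* in the point and the step, so they can be averaged over the step. A single such average splits $f$ into $C^s$ ridge functions and a $C^\infty$ ridge sum. The latter can simply be differentiated.

The individual devices are classical. Isolating one profile by differences is standard, and appears in [4, Lemma 4.1]. Averaging an $m$-th difference is the Steklov-mean construction of approximation theory [7, Chapter 6]. Joint regularity of differences also underlies Laczkovich's double difference property [11]. Directional derivatives are applied to smooth ridge sums in [8] and [3].

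Section 2 contains the entire proof. Section 3 derives the supplementary results of [4] and improves its refined degree bound to $k-p$.

## 2. Proof of the theorem

Put $c_i=a_i/|a_i|^2$, so that $a_i\cdot c_i=1$. If $k=1$, then $f_1(u)=f(uc_1)$ is already of class $C^s$. So let $k\ge2$ and put $m=k-1$.

Write $\Delta_vF(x)=F(x+v)-F(x)$ for functions of one or several variables, and let $\partial_v$ be the derivative along $v$. For $j\ne i$, choose $b_{ij}\in\mathbb R^n$ with $a_i\cdot b_{ij}=1$ and $a_j\cdot b_{ij}=0$. Set

$$T_{i,t}=\prod_{j\ne i}\Delta_{tb_{ij}}\quad(t\in\mathbb R),\qquad D_i=\prod_{j\ne i}\partial_{b_{ij}}.$$

Differences commute. The factor $\Delta_{tb_{ij}}$ annihilates every function of $a_j\cdot x$ and acts on functions of $a_i\cdot x$ as $\Delta_t$. Hence every ridge sum $F(x)=\sum_jF_j(a_j\cdot x)$ satisfies

$$T_{i,t}F(x)=(\Delta_t^mF_i)(a_i\cdot x). \tag{2}$$

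For every $F\in C^\infty(\mathbb R^n)$, the fundamental theorem of calculus gives

$$\Delta_{tv_1}\cdots\Delta_{tv_m}F(x)=t^m\int_{[0,1]^m}(\partial_{v_1}\cdots\partial_{v_m}F)\Big(x+t\sum_{l=1}^m\theta_lv_l\Big)\,d\theta. \tag{3}$$

**Step 1: average over the step.** By (2),

$$(\Delta_t^mf_i)(u)=(T_{i,t}f)(uc_i).$$

The right side is a finite linear combination of values of $f$ at points depending linearly on $(u,t)$. It is therefore a $C^s$ function of $(u,t)\in\mathbb R^2$. Fix a compactly supported $\varphi\in C^\infty(\mathbb R^n)$ with $\int\varphi=1$. Then

$$r_i(u)=(-1)^m\int_{\mathbb R^n}(\Delta^m_{a_i\cdot y}f_i)(u)\,\varphi(y)\,dy$$

is well defined and belongs to $C^s(\mathbb R)$. By (1) and the binomial expansion of $\Delta_y^m$,

$$\begin{aligned}\sum_{i=1}^k r_i(a_i\cdot x)&=(-1)^m\int\Delta_y^mf(x)\,\varphi(y)\,dy\\&=f(x)+\sum_{l=1}^m(-1)^l\binom ml\int f(x+ly)\,\varphi(y)\,dy.\end{aligned}$$

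The last integral equals $l^{-n}\int f(z)\,\varphi\big((z-x)/l\big)\,dz$, which is a $C^\infty$ function of $x$. So the ridge sum

$$F(x)=f(x)-\sum_ir_i(a_i\cdot x)=\sum_i(f_i-r_i)(a_i\cdot x)$$

is of class $C^\infty$.

**Step 2: differentiate and integrate back.** By (3) and (2),

$$D_iF(x)=\lim_{t\to0}t^{-m}T_{i,t}F(x)$$

depends only on $a_i\cdot x$. Choose $G_i\in C^\infty(\mathbb R)$ with $G_i^{(m)}(u)=(D_iF)(uc_i)$, and put

$$g_i=r_i+G_i\in C^s(\mathbb R).$$

Since $a_i\cdot b_{ij}=1$, we have $D_i[G_i(a_i\cdot x)]=G_i^{(m)}(a_i\cdot x)=D_iF(x)$. Thus $D_i$ annihilates the smooth ridge sum $F(x)-G_i(a_i\cdot x)$, and by (3) so does $T_{i,t}$. The $i$-th profile of this ridge sum is $f_i-g_i$. Hence (2) gives

$$\Delta_t^m(f_i-g_i)=0\qquad\text{for all }t\in\mathbb R. \tag{4}$$

**Step 3: the remainder is a polynomial.** The function

$$P(x)=f(x)-\sum_ig_i(a_i\cdot x)=F(x)-\sum_iG_i(a_i\cdot x)$$

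is of class $C^\infty$. It equals $\sum_i(f_i-g_i)(a_i\cdot x)$, so (4) gives $\Delta_y^mP=0$ for all $y\in\mathbb R^n$. By (3), $\partial_y^mP=\lim_{t\to0}t^{-m}\Delta_{ty}^mP=0$. Taylor's formula for $t\mapsto P(ty)$ now reads

$$P(y)=\sum_{l=0}^{m-1}\frac{(\partial_y^lP)(0)}{l!}.$$

The right side is a polynomial in $y$ of degree at most $m-1=k-2$. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

### 3.1. Smaller degree

Call an integer $m\ge1$ *admissible* if for every $i$ there are $m$ vectors, each having inner product $1$ with $a_i$, such that every $a_j$ with $j\ne i$ is orthogonal to at least one of them. If $T_{i,t}$ and $D_i$ are formed from these vectors, then (2) still holds. Steps 1–3 then apply word for word, and give (4) and $\deg P\le m-1$.

**Corollary 1.** *In the theorem one can take $\deg P\le k-p$, where $p=\dim\operatorname{span}\{a_1,\dots,a_k\}$. If $k\ge n\ge2$ and any $n$ of the $a_i$ are linearly independent, one can take*

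$$\deg P\le\Big\lceil\frac{k-1}{n-1}\Big\rceil-1.$$

*Proof.* Suppose that $a_i$ together with a group of other directions forms a linearly independent set. Then a single vector has inner product $1$ with $a_i$ and is orthogonal to the whole group.

For the first claim, extend $a_i$ to a basis of the span using $p-1$ other directions. Let these form one group, and put each of the remaining $k-p$ directions in a group of its own. This shows that $k-p+1$ is admissible. For the second claim, split the other $k-1$ directions into $\lceil (k-1)/(n-1)\rceil$ groups of size at most $n-1$. ∎

For $n=3$ and $k=7$ the second bound is $2$, and it is attained. Indeed, Aliev [1] gives seven directions $(1,t_i,t_i^2)$, with distinct $t_i$, for which $x_2^2$ is a ridge sum but has no representation with $C^1$ profiles. These directions span $\mathbb R^3$, so a remainder of degree at most $1$ could be absorbed into the profiles, which would give a contradiction.

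### 3.2. Removing the polynomial

Cases (a) and (b) below are due to Aliev and Ismailov [4, Remark 1, Corollaries 4.1 and 4.2]. Case (c) is due to them for $s\ge1$ [3] and to Kuleshov in general [10].

**Corollary 2.** *In the theorem one can take $P=0$ in each of the following cases:*

*(a) $n=2$;*

*(b) there is an invertible real matrix $A$ with $Aa_i\in\mathbb Q^n$ for all $i$;*

*(c) some $k-1$ of the directions are linearly independent.*

*Proof.* We may assume $k\ge2$. It suffices to write $P$ as a ridge sum with polynomial profiles.

(a) Let $0\le d\le k-2$. The powers $(a_i\cdot x)^d$, $1\le i\le d+1$, are linearly independent, because $\prod_{j\le d+1,\,j\ne i}\partial_{b_{ij}}$ sends the $i$-th to $d!$ and the others to $0$. So they span the $(d+1)$-dimensional space of homogeneous polynomials of degree $d$ in two variables. Apply this to each homogeneous part of $P$.

(b) After scaling $A$, assume $Aa_i\in\mathbb Z^n$. Let $q_i$ be the polynomial of degree less than $m$ that agrees with $f_i-g_i$ at $0,\dots,m-1$. By (4), $\Delta_1^m(f_i-g_i-q_i)=0$. Running this recurrence in both directions gives $f_i-g_i=q_i$ on $\mathbb Z$. Hence $P(x)=\sum_iq_i(a_i\cdot x)$ whenever $x=A^{\mathsf T}z$ with $z\in\mathbb Z^n$. Both sides are polynomials in $z$, so they agree everywhere.

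(c) By Corollary 1 we can take $P$ affine. Being a ridge sum, $P$ is constant along every vector orthogonal to all the $a_i$. Its gradient therefore lies in their span, so $P(x)=P(0)+\sum_i\lambda_i\,a_i\cdot x$ for some real $\lambda_i$. ∎

### 3.3. Analytic functions

If $f$ is real analytic, skip Step 1 and take $r_i=0$. Step 2 then produces real analytic $g_i$. This recovers the analytic case in [4, Remark 3].
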